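\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gdim}{gdim}

\begin{document}
\title{HOMFLYPT and Kauffman polynomials for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traldi and Zulli extended the Jones polynomial to an invariant of looped graphs under graph Reidemeister moves. We show that the HOMFLYPT and two-variable Kauffman polynomials also extend. For $N=2,4,8,\ldots$ we define an invariant bigraded homology of looped graphs, which for knot diagrams is reduced $\mathfrak{sl}(N)$ Khovanov--Rozansky homology over $GF(2)$. When $N=2$ its Euler characteristic is the graph Jones polynomial. A second construction extends the $\mathfrak{so}(M)$ polynomials for $M=16,32,\ldots$. It follows from the first construction that over $GF(2)$, the reduced $\mathfrak{sl}(2^k)$ homology and the triply graded HOMFLYPT homology of a knot are invariant under every Conway mutation.
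\end{abstract}
\maketitle

\section{Introduction}

The \emph{looped interlacement graph} $\mathcal{L}(D)$ of a knot diagram $D$ has the crossings of $D$ as vertices. Two crossings are adjacent if they occur alternately along the knot, and the negative crossings carry loops. Traldi and Zulli \cite{TZ} translated the Reidemeister moves into operations that make sense for every looped graph, and proved that the Jones polynomial extends to an invariant $V_G(t)$ of graphs under these operations. They asked which other knot invariants extend in this way.

\medskip

Mutant diagrams have the same looped interlacement graph \cite{CL}, so only invariants that are blind to mutation can extend. It is not clear that this condition is sufficient, because a sequence of graph moves between two knot diagrams may pass through graphs that come from no diagram. Indeed Ilyutko and Manturov \cite{IM} used parity to show that some equivalence classes contain no graph of a virtual knot. Nikonov \cite{N}, adapting work of Bloom \cite{B}, extended Khovanov homology over $GF(2)$ to graphs. He named the Alexander and HOMFLYPT polynomials among the candidates for extension, and pointed out the difficulty just mentioned.

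\medskip

In this paper we extend the HOMFLYPT polynomial \cite{H,PT} and the Kauffman polynomial \cite{K}. Here is an outline. For every power of two $N\geq2$ we define a bigraded vector space $H_N(G)$, with Euler characteristic $P_N(G)\in\mathbb{Z}[q^{\pm1}]$. For every power of two $M\geq16$ we define $Y_M(G)\in\mathbb{Z}[q^{\pm1}]$. All of these are invariant under the graph Reidemeister moves (Theorems 1 and 2), and $P_2(G)$ is the graph Jones polynomial. For a classical knot, $H_N$ is reduced $\mathfrak{sl}(N)$ homology over $GF(2)$, while $P_N$ and $Y_M$ are the $\mathfrak{sl}(N)$ and $\mathfrak{so}(M)$ specializations of the two skein polynomials (Theorem 3). Infinitely many specializations determine a polynomial, so \emph{the Reidemeister equivalence class of $\mathcal{L}(D)$ determines the HOMFLYPT and Kauffman polynomials of $D$.}

\medskip

The first construction uses the matrix factorizations of Khovanov and Rozansky \cite{KR1,KR2}, in the form given by Rasmussen \cite{R}, and the invariance proof follows their pattern of decomposition and cancellation. The new point is that in characteristic 2 the potential $x^{N+1}=x^N\cdot x$ is a product of two additive functions. This lets us write the whole complex in terms of an adjacency matrix. (An infinitesimal translation symmetry of $\mathfrak{sl}(N)$ homology in characteristic dividing $N$ was found by Wang \cite{Wa}.) The second construction realizes the graphical calculus of Kauffman and Vogel \cite{KV}. It was suggested by the $SO(2N)$ complex of \cite{KR3}, whose invariance under the third move is stated there as a conjecture, but it uses a derivation in place of a potential.

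\medskip

There is also a consequence for classical knots. Mutation invariance of Khovanov homology was proved over $GF(2)$ by Bloom \cite{B} and Wehrli \cite{We}, and for the reduced theory over any field by Kotelskiy, Watson and Zibrowius \cite{KWZ}. Jaeger \cite{Ja} proved that rational reduced $\mathfrak{sl}(N)$ homology with $N$ odd, and rational HOMFLYPT homology, are invariant under \emph{positive} mutation. He predicted invariance under arbitrary mutation of knots for HOMFLYPT homology and for $\mathfrak{sl}(N)$ homology mod 2. Theorem 4 proves this over $GF(2)$ for reduced HOMFLYPT homology and for reduced $\mathfrak{sl}(2^k)$ homology.

\medskip

Several questions remain. Our canonical extensions are the sequences $(P_N(G))$ and $(Y_M(G))$. They yield extensions with values in the field of rational functions of two variables, but only after a choice (Corollary 1). We do not know whether, for every graph, each sequence is eventually obtained by specializing a single rational function. We also have no construction when $N$ is not a power of two, and we do not categorify $Y_M$.

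\section{Defining the invariants}

Graphs are finite and have no multiple edges. As in \cite{T}, it is convenient to allow some vertices to be \emph{marked}; here a marked vertex represents a crossing that has been smoothed. Let $\varepsilon_v$ be $1$, $-1$ or $0$ according to whether $v$ is unlooped, looped or marked.

\begin{definition}[\cite{TZ}]
\emph{Reidemeister equivalence} is generated by the following moves, performed on unmarked vertices.

$\Omega.1$. Insert or delete a vertex adjacent to no other.

$\Omega.2$. Insert or delete a pair of vertices, one looped and one unlooped, that have the same neighbors outside the pair. They may or may not be adjacent.

$\Omega.3$. Toggle the three adjacencies within a triple of vertices. Every other vertex must have an even number of neighbors in the triple. Before or after the move, the triple must span a triangle with one or two loops, or a path whose looped vertices are none, one end, one end and the middle, or all three.
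\end{definition}

Write $\F=GF(2)$. Given $G$, let $R=\F[a_v:v\in V(G)]$ and define linear forms
\[
b_v=\sum_{u\neq v,\ u\text{ adjacent to }v}a_u,\qquad c_v=a_v+b_v .
\]

We work with polynomial rings $S$ over $\F$, equipped with a derivation $Q$, in two settings. In \emph{type A}, $N\geq2$ is a power of two, linear forms have degree 2, $Q=0$, and differentials have degree $N+1$. In \emph{type D}, $M\geq16$ is a power of two, linear forms have degree 1, $Qx=x^M$ for every linear form $x$, and differentials have degree $M-1$. In both cases $Q^2=0$, and $Q$ commutes with linear substitutions.

A \emph{differential module} with \emph{potential} $W\in S$ is a graded $S$-module $X$ with a differential $\partial$ such that
\[
\partial(sx)=Q(s)x+s\,\partial x\qquad\text{and}\qquad\partial^2=W.
\]
In type D we always take $W=0$. Modules are bounded below and finite-dimensional in each degree. We write $\gdim$ for graded dimension, and $X\{j\}$ for $X$ with its degrees raised by $j$. Potentials add under tensor product. A \emph{row} is a differential module $S\oplus S\theta$ with $1$ in degree 0, and its \emph{leading entry} is the coefficient of $1$ in $\partial\theta$. We define rows using independent variables, and then substitute arbitrary linear forms.

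\medskip

In type A, let $K(f,g)$ be the row with $\partial\theta=f$ and $\partial1=g\theta$. Put $\psi(a,b)=a^{N-1}+b^{N-1}$ and
\[
O(a,b)=K(b,a\psi),\qquad B(a,b)=K(ab,\psi),
\]
with $\theta$ in degrees $1-N$ and $3-N$ respectively. Both have potential
\[
W(a,b)=a^Nb+ab^N .
\]
Define $\iota:O\to B$ by $1\mapsto a$, $\theta\mapsto\theta$, and $\pi:B\to O$ by $1\mapsto1$, $\theta\mapsto a\theta$. These maps commute with $\partial$. We obtain complexes
\[
C^{1}=\bigl(O\{1-N\}\xrightarrow{\iota}B\{-1-N\}\bigr),\qquad
C^{-1}=\bigl(B\{N-1\}\xrightarrow{\pi}O\{N-1\}\bigr)
\]
and $C^0=O$, each with $O$ in homological degree 0. Their differential is denoted $d$. As $W$ is symmetric and additive in each argument, every edge of $G$ contributes twice to $\sum_vW(a_v,b_v)$, so this sum is 0.

\begin{definition}
Let $C_N(G)=\bigotimes_vC^{\varepsilon_v}(a_v,b_v)$, a tensor product over $R$. Then
\[
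H_N(G)=H(H(C_N(G),\partial),d)\qquad\text{and}\qquad P_N(G)=\sum_i(-1)^i\gdim H^i_N(G).
\]
\end{definition}

The homology with respect to $\partial$ is finite-dimensional. Indeed $f$ and $g$ act null-homotopically on $K(f,g)$, and differentiating $fg=W(a,b)$ with respect to $b$ shows that $a^N\in(f,g)$. So this homology is a finitely generated $R$-module killed by every $a_v^N$.

\medskip

In type D, a linear form $f$ gives a row $L(f)$ with $\partial1=0$ and $\partial\theta=f+f^{M-1}\theta$; here $\deg\theta=2-M$. For linear forms $b,c$ put
\begin{gather*}
\rho=bc(b+c),\qquad\kappa=b^{M-1}+c^{M-1}+(b+c)^{M-1},\\
h=b^{M-2}c,\qquad g=b^{M-3}c\,\frac{b^{M-2}+c^{M-2}}{b+c}.
\end{gather*}
Then $Q\rho=\kappa\rho$, $Q\kappa=\kappa^2$ and $Qh+h^2=g\rho$. Applying $Q$ to the last equation gives $Qg=\kappa g$. These four equations say that $\partial^2=0$ in the row $\Gamma(b,c)$ defined by
\[
\partial1=h+g\theta,\qquad\partial\theta=\rho+(h+\kappa)\theta,\qquad\deg\theta=4-M .
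\]
Note that $\rho,\kappa,h$ and $g$ are all divisible by $b$.

Also $\Gamma(b,c)\cong\Gamma(c,b)$. For $b^{M-2}c+bc^{M-2}$ is a multiple $s\rho$ of $\rho$, and replacing the generator $1$ by $1+s\theta$ changes $h$ to $h+s\rho$. The equation $\partial^2=0$ determines the other two entries from $h$ and $\rho$.

\begin{definition}
A \emph{state} assigns to each unmarked vertex $v$ one of the rows $L(b_v)$, $\Gamma(b_v,c_v)$, $L(c_v)$, with respective weights $q^{\varepsilon_v}$, $-q^{-1}$, $q^{-\varepsilon_v}$. It assigns $L(b_v)$ to each marked vertex, with weight $1$. Let $X_s$ be the tensor product over $R$ of the rows of a state $s$, and $\mathrm{wt}(s)$ the product of the weights. Then
\[
Z_M(G)=\sum_s\mathrm{wt}(s)\gdim H(X_s)\qquad\text{and}\qquad Y_M(G)=q^{(1-M)\sum_v\varepsilon_v}Z_M(G).
\]
\end{definition}

Again $H(X_s)$ is finite-dimensional, since $\partial$ is linear over $\F[a_v^2:v\in V(G)]$ and multiplication by $a_v$ is a null-homotopy of $a_v^M$.

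\begin{theorem}
For every power of two $N\geq2$, the bigraded vector space $H_N(G)$ and the polynomial $P_N(G)$ are invariant under Reidemeister equivalence.
\end{theorem}

\begin{theorem}
For every power of two $M\geq16$, the polynomial $Y_M(G)$ is invariant under Reidemeister equivalence.
\end{theorem}

These are proved in Sections 6 and 7.

\section{Some properties of the invariants}

Call a map $X\to X'$ of differential $S$-modules an \emph{equivalence} if it induces an isomorphism $H(X\otimes E)\cong H(X'\otimes E)$ for every free differential $S$-module $E$ with the same potential. Homotopy equivalences are equivalences. Equivalences are preserved by tensoring with free modules, and an equivalence over $S[w]$, or over a quotient of $S$ by linear forms, is one over $S$. The next lemma is the familiar device of excluding variables \cite{KR1,R}.

\begin{lemma}
Let $X=S\otimes\Lambda(\theta_1,\ldots,\theta_r)$ be a differential module. Suppose $\partial$ is the Koszul differential of a regular sequence $f_1,\ldots,f_r$ plus terms that do not lower the $\theta$-degree. Then the projection $X\to S/(f_1,\ldots,f_r)$ is an equivalence. The target has differential $Q+h$, where $h$ is the coefficient of $1$ in $\partial1$.
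\end{lemma}

\begin{proof}
Let $X^+$ be the part of positive $\theta$-degree. The kernel of the projection is $J=X^++\partial X^+$, which is stable under $\partial$. The Koszul differential $\partial_0$ is exact on $J\otimes E$. If $x\in J\otimes E$ is a cycle, its component of least $\theta$-degree is a $\partial_0$-cycle, say $\partial_0y$. Then $x+\partial y$ begins in a higher $\theta$-degree. As the $\theta$-degree is bounded, $x$ is a boundary.
\end{proof}

In particular the lemma applies to a tensor product of rows whose leading entries form a regular sequence.

\begin{proposition}
If $G$ has no marked vertex then $P_2(G)=V_G(t)$, where $q=-t^{-1/2}$.
\end{proposition}

\begin{proof}
With this substitution, the definition in \cite{TZ} reads as follows. Sum over all matrices $T$ over $\F$ that agree with the adjacency matrix off the diagonal. The summand is $(q+q^{-1})^{\nu}$, where $\nu$ is the nullity of $T$, times $q^{-\varepsilon_v}$ for each $T_{vv}=0$ and $-q^{-2\varepsilon_v}$ for each $T_{vv}=1$.

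When $N=2$, exchanging $1$ and $\theta$ gives $B(a,b)\cong K(a+b,ab)\{1\}$. So $P_2(G)$ is the same sum, with $(q+q^{-1})^\nu$ replaced by $\gdim H(\bigotimes K(f_v,g_v))$, where $f=Ta$ and $g_v=a_v^2+a_vf_v$.

Extend a basis $e_1,\ldots,e_\nu$ of $\ker T$ to a basis of $\F^{V(G)}$, and use the generators $\theta_i'=\sum_v(e_i)_v\theta_v$. The module becomes $\bigotimes K(f'_i,g'_i)$, where $f_i'=e_i^{\top}Ta$ and $g=\sum g_i'e_i$. The first $\nu$ forms $f'_i$ vanish, and the others are independent and cut out $\ker T$. On this kernel $a=\sum_{i\leq\nu}y_ie_i$, so $g=\sum_{i\leq\nu}y_i^2e_i$. By Lemma 1 the homology is that of $\bigotimes_{i\leq\nu}K(0,y_i^2)$ over $\F[y_1,\ldots,y_\nu]$, whose graded dimension is $(q+q^{-1})^\nu$.
\end{proof}

Thus Theorem 1 contains the invariance theorem of \cite{TZ}. The next proposition is immediate from the definition of $C^{\pm1}$.

\begin{proposition}
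If $G_+$, $G_-$ and $G_0$ differ only in that one vertex is unlooped, looped or marked, then
\[
q^NP_N(G_+)-q^{-N}P_N(G_-)=(q-q^{-1})P_N(G_0).
\]
\end{proposition}

\section{Applying Theorems 1 and 2 to knots}

Let $P_K(\alpha,q)$ be the HOMFLYPT polynomial, with $\alpha P_+-\alpha^{-1}P_-=(q-q^{-1})P_0$. Let $Y_K(\alpha,q)$ be the Dubrovnik form of the Kauffman polynomial. It is $\alpha^{-\omega}Z$, where $\omega$ is the writhe and $Z$ is a regular isotopy invariant of unoriented diagrams. A curl of sign $\pm1$ multiplies $Z$ by $\alpha^{\pm1}$, and
\[
Z(D)-Z(D')=(q-q^{-1})(Z(D_A)-Z(D_B))
\]
when $D'$, $D_A$, $D_B$ result from switching and smoothing one crossing. Both polynomials are 1 on the unknot, and these rules determine them.

\begin{theorem}
If $D$ is a diagram of a classical knot $K$ then
\[
P_N(\mathcal{L}(D))=P_K(q^N,q)\qquad\text{and}\qquad Y_M(\mathcal{L}(D))=Y_K(q^{M-1},q).
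\]
Moreover $C_N(\mathcal{L}(D))$ is the reduced $\mathfrak{sl}(N)$ Khovanov--Rozansky complex of $D$, with coefficients in $\F$.
\end{theorem}

\begin{proof}
We first extend the definitions to an oriented virtual link diagram $D$. Insert \emph{marks}, which are 4-valent vertices where two arcs touch, so that the classical crossings and marks form a connected 4-regular graph. Any two arcs can be brought together for this purpose using virtual crossings. Give each edge a variable $x_e$, and require the four variables at each vertex to have sum 0. Let $R(D)$ be generated by the sums $x_e+x_f$. If there are $n\geq1$ vertices then the relations have rank $n-1$, so $R(D)$ is a polynomial ring in $n$ variables. The same conclusion holds if $n=0$.

At a vertex, number the incoming edges $1,2$ and the outgoing edges $3,4$, so that $1$ is joined to $4$ by the oriented smoothing or by a touching arc. Put $a=x_1+x_3=x_2+x_4$ and $b=x_1+x_4$. Since $x^{N+1}$ is a product of two additive functions,
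\begin{equation}\label{pot}
x_1^{N+1}+x_2^{N+1}+x_3^{N+1}+x_4^{N+1}=W(a,b).
\end{equation}
So the potentials sum to 0, and Definitions 2 and 3 apply. If $D'$ has one more mark than $D$ then $R(D)=R(D')/(b)$, where $b$ belongs to the new mark. Counting variables shows that $b\neq0$, so Lemma 1 shows that the mark changes nothing. Any two systems of marks may be compared with their union, so the results do not depend on the marks.

Suppose that passing from 1 to 3 and from 2 to 4 at every vertex traces a single circuit. Then $x_e+x_f$ is the sum of the forms $a_u$ of the vertices passed between $e$ and $f$. Hence the $n$ forms $a_u$ freely generate $R(D)$, and $b_v$ is the sum of the $a_u$ with $u$ interlaced with $v$. We recover the definitions of Section 2 for the marked interlacement graph. For a knot diagram without marks, \eqref{pot} identifies $C_N$ with the reduced complex of \cite[Section 2]{R} for the potential $x^{N+1}$, read over $\F$. (The names of the two crossings are interchanged in \cite{R}.)

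Given a Reidemeister move on a link diagram, choose marks away from the move that join the components in the pattern of a tree. There is then a single circuit, and by \cite[Section 8]{TZ} the move changes the marked interlacement graph by a graph move. Theorems 1 and 2 show that $P_N$ and $Y_M$ are link invariants. Both are 1 on the unknot, and $P_N$ satisfies the skein relation as in Proposition 2.

Finally, $b$ and $c=x_1+x_2$ are the forms belonging to the two smoothings of a crossing. The $A$-smoothing always has weight $q$, and $\Gamma(b,c)\cong\Gamma(c,b)$. So $Z_M$ ignores orientation and satisfies the Dubrovnik relation.
\end{proof}

\begin{corollary}
Classical knots with Reidemeister equivalent looped interlacement graphs have the same HOMFLYPT and Kauffman polynomials. Both polynomials extend to Reidemeister equivalence invariants of all looped graphs, with values in $\mathbb{Q}(\alpha,q)$, and the first extension can be chosen to satisfy the skein relation.
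\end{corollary}

\begin{proof}
Consider the ring of sequences in $\mathbb{Q}(q)$ indexed by the powers of two, modulo the sequences that are eventually 0. A nonzero polynomial $f(\alpha,q)$ has $f(q^N,q)\neq0$ for all large $N$, so $\alpha\mapsto(q^N)_N$ embeds $\mathbb{Q}(\alpha,q)$ in this ring. Choose a $\mathbb{Q}(\alpha,q)$-linear retraction onto this subfield, and apply it to $(P_N(G))_N$. Treat $(Y_M(G))_M$ in the same way, with $\alpha\mapsto(q^{M-1})_M$.
\end{proof}

For example, $8_9$ and $4_1\#4_1$ are alternating knots with signature 0 and the same Jones polynomial, so they have the same reduced Khovanov homology \cite{MO}. The invariants of \cite{TZ} and \cite{N} do not separate their graphs. Their Alexander polynomials differ, so Corollary 1 shows that the graphs are not equivalent.

\begin{theorem}
Mutant knots have isomorphic reduced $\mathfrak{sl}(N)$ homology over $\F$ for every power of two $N\geq2$. They also have isomorphic reduced triply graded HOMFLYPT homology over $\F$.
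\end{theorem}

Here both theories are defined by the complexes of \cite[Section 2]{R}, read over $\F$. The proof is in Section 8.

\section{Two comments on Reidemeister equivalence}

1. \emph{One $\Omega.3$ move suffices: the move on a path with three loops.} To \emph{switch} a configuration on $u,v,w$ at $u$, toggle the loop at $u$ and the adjacencies $uv$ and $uw$. We claim that the move on a configuration is a composite of $\Omega.2$ moves and the move on the switched configuration.

Use $\Omega.2$ to insert $u'$ and $u''$, where $u''$ is looped if and only if $u$ is. Give them the same neighbors as $u$ outside the triple, and the opposite adjacencies to $v$ and $w$. Make $u,u',u''$ pairwise adjacent if $u$ has exactly one neighbor in $\{v,w\}$, and pairwise nonadjacent otherwise. Now $u',v,w$ span the switched configuration, and every other vertex has an even number of neighbors among them. After the move on $u',v,w$, the vertices $u$ and $u'$ can be deleted by $\Omega.2$. The result is the desired graph, with $u''$ in place of $u$.

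Switching the fully looped path at an end gives the path with two adjacent loops. Switching it at the middle gives the terminal graph of the move on the triangle with two loops. Switching at all three vertices toggles the loops and nothing else, and so gives the remaining three moves.

We fix notation for the move on the looped path with vertices $1,2,3$ in order. Put $w=a_2$, $p=a_1+a_2$ and $r=a_2+a_3$. Let $x$ and $y$ be the contributions of the outside vertices to $b_1$ and $b_3$. Then
\begin{equation}\label{three}
(a_1,b_1)=(w+p,w+x),\quad(a_2,b_2)=(w,f),\quad(a_3,b_3)=(w+r,w+y),
\end{equation}
where $f=p+r+x+y$. The forms after the move are obtained by applying the involution $\varphi$ that fixes $w,p,r$ and sends $x\mapsto x+r$, $y\mapsto y+p$.

\medskip

2. \emph{The calculations are local.} Suppose a move involves the set $U$ of vertices. Every other vertex has an even number of neighbors in $U$. Its forms therefore lie in the subring $R'$ generated by the $a_v$ with $v\notin U$ and the sums $a_u+a_{u'}$ with $u,u'\in U$, and $R=R'[w]$ for a linear form $w$. The forms of the vertices in $U$ involve $w$ and a few linear forms of $R'$, such as $p,r,x,y$ above. These may be dependent, but the following lemma lets us treat them as the variables of a polynomial ring $S$.

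\begin{lemma}
Let $S\to R'$ be a linear substitution and let $W\in S$ be a potential. To each free differential $R'$-module $E$ whose potential is the image of $W$, one can functorially assign a free differential $S$-module $\widetilde E$ such that $H(X\otimes_S\widetilde E)\cong H(X\otimes_SE)$, naturally in $E$ and in the free module $X$ of potential $W$.
\end{lemma}

\begin{proof}
Let the variables $s_i$ of $S$ have images $\bar s_i$. In type A, write $W(s)+W(\bar s)=\sum(s_i+\bar s_i)g_i$ in $S\otimes_\F R'$ and put $\Delta=\bigotimes K(s_i+\bar s_i,g_i)$. In type D put $\Delta=\bigotimes L(s_i+\bar s_i)$. Let $\widetilde E=\Delta\otimes_{R'}E$, and apply Lemma 1 to $\Delta$ and the free module $X\otimes_\F E$.
\end{proof}

So we may simplify the factors belonging to $U$ by equivalences over $S$. In type A we may also use homotopy equivalences with respect to $d$. In particular we may cancel two direct summands joined by an isomorphism (Gaussian elimination).

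For an $\Omega.2$ move on $u,v$ it is enough to reduce these factors to a single row $K(z,\cdot)$ or $L(z)$, where $z=a_u+a_v$. Lemma 1 then sets $z=0$ in the remaining factors, which yields the factors of $G-u-v$.

\section{Proof of Theorem 1}

Lemma 1 gives two projections of $K(f,g)$. The \emph{first} maps onto the quotient ring by $f$. The \emph{second}, obtained by exchanging $1$ and $\theta$, maps onto the quotient by $g$, with generator $\theta$. Under the first projection $\iota$ becomes multiplication by $a$ and $\pi$ becomes the quotient map; under the second these roles are reversed. The projected modules below have $\partial=0$, so we need only decompose them as $S$-modules.

We use one elementary fact. Suppose $\chi\in S[t]$ is monic of degree $n\geq1$ and $\ell\in S$. The ideal $(t)$ of $S[t]/(\chi)$ is spanned by $\chi(0),t,\ldots,t^{n-1}$, so
\begin{equation}\label{monic}
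S[t]/(\chi,t\ell)=S/(\chi(0)\ell)\oplus\bigoplus_{i=1}^{n-1}(S/(\ell))\,t^i .
\end{equation}

\medskip

\emph{The move $\Omega.1$.} Here $(a,b)=(w,0)$, and the second projection turns $O$ and $B$ into $\F[w]/(w^N)$ and $\F[w]/(w^{N-1})$. The map $\iota$ is onto, with kernel spanned by $w^{N-1}\theta$. The map $\pi$ is injective, with cokernel spanned by $\theta$. After the shifts in $C^{\pm1}$, each of these elements has degree 0 and homological degree 0.

\medskip

\emph{The move $\Omega.2$.} Let $u$ be unlooped and $v$ looped. Put $a_u=w$ and $a_v=w+z$, and let $\ell$ be the contribution of the outside vertices to $b_u$ and $b_v$. Over $S=\F[z,\ell]$ the potential is $W(z,\ell)$. Listing the row of $u$ first, the complex is
\[
OB\longrightarrow OO\oplus BB\{-2\}\longrightarrow BO\{-2\}.
\]

Case 1. Suppose $u$ and $v$ are adjacent, so $b_u=w+z+\ell$ and $b_v=w+\ell$. The products $a_ub_u$ and $a_vb_v$ are coprime, with sum $z\ell$. Use the first projection at both vertices, and let $T=S/(z\ell)$. Then $OB$ and $BO$ become $T$, $OO$ becomes $S/(z)$, and $BB$ becomes $T\oplus Tw$. The first map carries $OB$ isomorphically to $Tw$, and the second carries $T\cdot1$ isomorphically to $BO$. Cancellation leaves $S/(z)$, the first projection of $K(z,\ell\psi(z,\ell))$.

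Case 2. Suppose $u$ and $v$ are not adjacent, so $b_u=b_v=\ell$. Put $t=w+z$. As $w\psi(w,\ell)$ and $t\ell$ are coprime, we may use the second projection at $u$ and the first at $v$. All the maps become quotient maps. With $T=S/(\ell)$, \eqref{monic} gives
\begin{align*}
OB&=S/(W(z,\ell))\oplus\bigoplus_{i=1}^{N-1}Tt^i, & OO&=\bigoplus_{i=0}^{N-1}Tt^i,\\
BB&=S/(\ell\psi(z,\ell))\oplus\bigoplus_{i=1}^{N-2}Tt^i, & BO&=\bigoplus_{i=0}^{N-2}Tt^i .
\end{align*}
Cancel the summands $Tt^i$ of $OB$ against the same summands of $OO$. Then cancel $BO$ against $T\cdot1\subset OO$ and the summands $Tt^i$ of $BB$. What remains is
\[
S/(W(z,\ell))\longrightarrow S/(\ell\psi(z,\ell)).
\]
The first term is a projection of the contractible row $K(W,1)$, so the inclusion of the second term is an equivalence in each homological degree. The generator of the second term has degree $(3-N)-2=1-N$, so that term is the second projection of $K(z,\ell\psi(z,\ell))$.

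\medskip

\emph{The move $\Omega.3$.} Use \eqref{three}, with $S=\F[p,r,x,y]$. The potential $W(p,x)+W(r,y)$ is fixed by $\varphi$. Put
\[
f'=\varphi(f)=x+y\qquad\text{and}\qquad e=a_1b_1+a_2b_2+a_3b_3=px+ry .
\]
Choosing one form from each pair in \eqref{three} always gives three independent forms. So the leading entries always form a regular sequence, and we may use the first projection. For $J\subseteq\{1,2,3\}$ let $X_J$ be the resulting module when the vertices in $J$ carry $B$. All maps are quotient maps, and all terms have the same shift. Eliminating $w$, or using \eqref{monic} with $\chi=a_1b_1$, we find
\begin{gather*}
X_\emptyset=S/(f,f'),\qquad X_1=X_3=S/(e,f),\qquad X_2=S/(e,f'),\\
X_{12}=S/(e,yf),\qquad X_{23}=S/(e,xf),\\
X_{13}=S/(e,f)\oplus(S/(e,f))w,\qquad X_{123}=S/(e,pxf)\oplus(S/(e,f))w .
\end{gather*}
Cancel the two summands generated by $w$. The rest of $X_{13}$ maps isomorphically onto the diagonal of $X_1\oplus X_3$, and we cancel these too. The result is
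\[
S/(e,pxf)\to S/(e,xf)\oplus S/(e,yf)\to S/(e,f)\oplus S/(e,f')\to S/(f,f'),
\]
in which every component is the quotient map. Now $\varphi(e)=e$, $\varphi(xf)=xf+e$ and $\varphi(yf)=yf+e$. So $\varphi$ merely exchanges the two summands of the third term, and the complexes before and after the move reduce to the same complex. \qed

\section{Proof of Theorem 2}

We calculate with $\mathbb{Z}[q^{\pm1}]$-linear combinations of differential $S$-modules. Two combinations are regarded as equal if $X\mapsto\gdim H(X\otimes E)$ takes the same value on them for every free $E$. Write $\br f=L(f)$ and $\br{b,c}=q^{-1}\Gamma(b,c)$, and write tensor products as products. Put $n=M/2$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and
\[
\delta=[M-1]+1,\qquad\beta=[M-2]+[2],\qquad\gamma=[M-3]+1 .
\]

By Lemma 1, a factor $\br f$ with $f\neq0$ allows us to change the other factors modulo $f$. In a product over $S[w]$, a factor $\br{w+s}$ may be deleted on setting $w=s$. The homology of $(\F[w],Q)$ has basis $1,w^2,\ldots,w^{M-2}$, and the rows $L(0)$ and $\Gamma(0,c)$ have $\partial1=\partial\theta=0$. So over $S[w]$, if the other factors do not involve $w$, then
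\[
\br0=(1+q^{2-M})\sum_{j=0}^{n-1}q^{2j}=\delta,\qquad
\br{0,w+s}=q^{-1}(1+q^{4-M})\sum_{j=0}^{n-1}q^{2j}=\beta .
\]
The next two lemmas give the remaining relations of \cite{KV}.

\begin{lemma}
Let $\ell$ and $z$ be independent linear forms of $S$. With the product on the left taken over $S[w]$,
\[
\br{\ell,w}\br{\ell,w+z}=[2]\br{\ell,z}+\gamma\br\ell .
\]
\end{lemma}

\begin{proof}
Put $t=w(w+\ell)$ and $A=S[w]/(\ell t)$, with differential $Q$. Apply Lemma 1 to the first factor. The entries $h$ of the two factors add up to $\ell^{M-2}z$, which is the entry $h$ of $\Gamma(\ell,z)$.

The entries $\rho,\kappa,g$ of $\Gamma(\ell,w+z)$ are congruent to those of $\Gamma(\ell,z)$ modulo $\ell t$. It suffices to check this when $\ell=0$, when $w=0$ and when $w=\ell$. The first two cases are clear. In the third, $\rho$ and $\kappa$ are unchanged, and $h$ changes by $\ell^{M-1}$, which does not change $g\rho=Qh+h^2$. So we have an $S[w]$-linear equivalence
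\[
\Gamma(\ell,w)\otimes\Gamma(\ell,w+z)\longrightarrow A\otimes_S\Gamma(\ell,z).
\]

Let $\bar S=S/(\ell)$. Then $A=S\oplus Sw\oplus\bigoplus_{j\geq1}(\bar St^j\oplus\bar St^jw)$. In $A$ we have $Qt=0$, $Qw=\ell^{M-1}w+t^n$ and $Q(\ell w)=0$. Therefore
\begin{equation}\label{A0}
A_0=S\oplus S\,\ell w\oplus\bigoplus_{j=1}^{n-1}\bar St^j
\end{equation}
is a direct sum of differential submodules. The quotient $A/A_0$ is free over $\bar S$ on the elements $t^jw$ and $Q(t^jw)=t^{j+n}$ for $j\geq0$, so it is contractible. Hence $A_0\to A$ is an equivalence. Finally $\bar S\otimes\Gamma(\ell,z)=\bar S\oplus\bar S\{4-M\}$, and $q^{-2}(1+q^{4-M})\sum_{j=1}^{n-1}q^{2j}=\gamma$.
\end{proof}

Now let $S=\F[p,r,x,y]$, and in \eqref{three} put
\[
(\ell_1,m_1)=(c_1,b_1),\qquad(\ell_2,m_2)=(b_2,c_2),\qquad(\ell_3,m_3)=(c_3,b_3).
\]
Throughout, $\{i,j,k\}=\{1,2,3\}$. The $\ell_i$ lie in $S$ and have sum 0, and each $m_i$ lies in $w+S$. The forms $\ell_i'=m_j+m_k$ satisfy $\ell_i'=\varphi(\ell_i)$, and $\ell_1,\ell_2,\ell_1',\ell_2'$ freely generate $S$. Define $S$-modules
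\[
T=L(\ell_1)\otimes L(\ell_2),\qquad U_i=L(\ell_i)\otimes\Gamma(\ell_j,\ell_i').
\]
Either choice of $j$ may be made, as $\ell_j\equiv\ell_k$ modulo $\ell_i$.

\begin{lemma}
There is a differential $S$-module $\Upsilon$, equal to its image under $\varphi$ in the above sense, such that
\[
\br{\ell_1,m_1}\br{\ell_2,m_2}\br{\ell_3,m_3}=q^{-3}\Upsilon+q^{-1}(U_1+U_2+U_3)+[M-4]\,T .
\]
\end{lemma}

\begin{proof}
Let $X=\bigotimes\Gamma(\ell_i,m_i)$, with entries $\rho_i$, $h_i$ and generators $\theta_i$. Let $\m\subset S$ be the ideal generated by the variables. Call a free module \emph{minimal} if its differential vanishes modulo $\m$.

\medskip

\emph{Step 1: a minimal summand.} Lift a homogeneous basis of a complement of the cycles in $X/\m X$. These lifts and their boundaries are part of an $S$-basis of $X$, and they span a contractible submodule. It is a direct summand as a differential module: if $\sigma$ is its contraction and $\tau$ is an $S$-linear retraction onto it, then $\partial\sigma\tau+\sigma\tau\partial$ is a retraction that commutes with $\partial$. The complement $X_0$ is minimal. As $\ell_i\in\m$, the differential on $X/\m X=\F[w]\otimes\Lambda(\theta_1,\theta_2,\theta_3)$ is $Q$. So $X_0$ has graded rank
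\begin{equation}\label{rank}
(1+q^{4-M})^3(1+q^2+\cdots+q^{M-2}).
\end{equation}

\medskip

\emph{Step 2: some summands of $X_0$.} If $F$ is free of finite rank then $\mathrm{Hom}_S(F,-)=-\otimes F^*$. So equivalences induce bijections on homotopy classes of maps out of $F$, and we may formally invert equivalences without changing these sets.

Let $X_1$ result from applying Lemma 1 to the first factor of $X$, and put $X_2=X_1/\ell_1X_1$. Multiplication by $t_1=m_1(m_1+\ell_1)$ defines a map $\mu:X_2\{2\}\to X_1$. It commutes with $\partial$, because $\rho_1=\ell_1t_1$ divides $Qt_1$. Its composite with $X_1\to X_2$ is multiplication by $m_1^2$.

Apply the proof of Lemma 3 to $X_2$, over $S_1=S/(\ell_1)$, with $\ell=\ell_2$, $z=\ell_1'$ and $m_2$ renamed $w$. Then $m_1^2=t+\ell w+s^2$, where $s=\ell_3'$. Multiplication by this element, followed by projection in \eqref{A0}, is a map
\[
S_1\oplus\bigoplus_{\nu=1}^{n-2}\bar St^\nu\longrightarrow S_1\,\ell w\oplus\bigoplus_{\nu=2}^{n-1}\bar St^\nu ,
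\]
where now $\bar S=S/(\ell_1,\ell_2)$. It is triangular with ones on the diagonal, so it is an isomorphism. Tensoring with $\Gamma(\ell,z)$, we conclude that
\[
U_1\{2\}\oplus T\{8-M\}\oplus T\{10-M\}\oplus\cdots\oplus T\{M-2\}
\]
is a retract of $X_0$ up to homotopy, by an inclusion that factors through $\mu$. An endomorphism of a minimal module that is homotopic to the identity is the identity modulo $\m$, and so is invertible. Hence this retract is a direct summand. The same argument applies to $U_2\{2\}$ and $U_3\{2\}$.

\medskip

\emph{Step 3: the complement.} Free differential modules of finite rank, with maps of degree 0, have the Krull--Schmidt property, since their endomorphism algebras are finite-dimensional and idempotents split.

For reasons of degree, an endomorphism of $T$ or a map between two of the $U_i$ cannot lower the $\theta$-degree. It therefore induces a map of the underlying Koszul complexes, which are minimal resolutions of cyclic modules. An idempotent induces 0 or the identity, so it is nilpotent or invertible. Thus $T$ and the $U_i$ are indecomposable. The $U_i$ are pairwise nonisomorphic because the cyclic modules are. Graded ranks distinguish the other summands found in Step 2.

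It follows that the sum of the inclusions of the three $U_i\{2\}$ and the $M-4$ shifts of $T$ is split. Let $\Upsilon$ be a complement. This gives the formula of the lemma, and it remains to identify $\Upsilon$.

The graded ranks of $T$ and $U_i$ are $(1+q^{2-M})^2$ and $(1+q^{2-M})(1+q^{4-M})$. Subtracting from \eqref{rank} leaves $(1+q^{4-M})(1+q^{6-M})$. So $\Upsilon$ has a basis $e_0,e_1,e_2,e_3$ in degrees $0$, $4-M$, $6-M$, $10-2M$.

The augmentation $X\to\F$ is nonzero on $H(X/\m X)$. It factors through $X_1$ and kills the image of $\mu$. So on the summands of Step 2 it is null-homotopic, and hence zero by minimality. It must therefore send $e_0$ to 1.

\medskip

\emph{Step 4: $\Upsilon$ is equivalent to a cyclic module.} Let $\Upsilon^-$ be the span of $e_1,e_2,e_3$; it contains every element of negative degree. Since $M\geq16$, we can write
\[
\partial e_0\equiv he_0,\qquad\partial e_1\equiv g_3e_0,\qquad\partial e_2\equiv g_5e_0\pmod{\Upsilon^-}
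\]
and $\partial e_3\equiv g_5'e_1+g_3'e_2$ modulo $Se_3$. The subscripts on the coefficients are their degrees.

For $\nu=2,4$ consider
\[
\xi_\nu=\sum_i(\ell_im_i^\nu+\ell_i^\nu m_i)=\ell_1(\ell_2')^\nu+\ell_1^\nu\ell_2'+\ell_2(\ell_1')^\nu+\ell_2^\nu\ell_1' .
\]
The second expression results from replacing each $m_i$ by $m_i+m_3$. It shows that $\xi_2$ and $\xi_4$ define nonsingular projective surfaces, so they are irreducible and coprime. The first expression shows that $\xi_\nu^2=\sum s_i^2\rho_i^2$ for some $s_i\in S[w]$. On $\Gamma$, the map $1\mapsto\rho\theta$, $\theta\mapsto0$ is a null-homotopy of $\rho^2$. As $Q$ kills squares, we obtain $\xi_\nu^2=\partial\sigma+\sigma\partial$ on $X$, and hence on $\Upsilon$. Here $\sigma$ is $S$-linear, of degree at most $11-M<0$.

Thus $\sigma\Upsilon\subseteq\Upsilon^-$ and $\sigma e_3=0$. Evaluating at $e_0$ gives $\xi_2^2,\xi_4^2\in(g_3,g_5)$, so $g_3,g_5$ is a regular sequence. From $\partial^2e_3=0$ we get $g_5'g_3=g_3'g_5$, so the pair $g_3',g_5'$ is either $g_3,g_5$ or $0,0$. The latter would give $\xi_2^2e_3=0$. Therefore Lemma 1 applies, and $\Upsilon$ is equivalent to $S/(g_3,g_5)$ with differential $Q+h$.

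\medskip

\emph{Step 5: symmetry.} Choose a linear factor $f_i\in\{\ell_i,m_i,a_i\}$ of each $\rho_i$. Then $X$ maps onto $S[w]/(f_1,f_2,f_3)$, with differential $Q+\sum h_i$. Under this map $\Upsilon^-$ goes to 0 and $e_0$ goes to 1. Hence $g_3$ and $g_5$ go to 0, and $h$ goes to $\sum h_i$. Here $h_i=\ell_i^{M-2}m_i$ becomes $\ell_i^{M-1}$ if $f_i=a_i$, and 0 otherwise. We obtain the following table.
\[
\begin{array}{c|c|c|c}
\text{factors}&\text{kernel in }S&\text{image of }h&\text{number}\\ \hline
\ell_1,\ell_2,m_3&(\ell_1,\ell_2)&0&1\\
m_1,m_2,m_3&(\ell_1',\ell_2')&0&1\\
\ell_i,m_j,m_k&(\ell_i,\ell_i')&0&3\\
\ell_i,a_j,m_k&(\ell_i,\ \ell_j+\ell_i')&\ell_j^{M-1}&3\\
a_i,m_j,m_k&(\ell_i',\ \ell_j'+\ell_i)&(\ell_j')^{M-1}&3\\
m_i,a_j,a_k&(\ell_j+\ell_k',\ \ell_k+\ell_j')&\ell_j^{M-1}+\ell_k^{M-1}&3\\
a_1,a_2,a_3&(\ell_1+\ell_1',\ \ell_2+\ell_2')&\sum_i\ell_i^{M-1}&1
\end{array}
\]
These are fifteen distinct primes of height 2. The complete intersection $(g_3,g_5)$ is unmixed of degree 15, so it is their intersection. The table therefore determines both this ideal and the class of $h$ modulo it. The involution $\varphi$ permutes the fifteen primes and respects the listed values. So it preserves $S/(g_3,g_5)$ with its differential.
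\end{proof}

We can now check the moves. An isolated vertex has $b=0$ and $c=w$. It contributes $q^{\varepsilon}\delta-\beta+q^{-\varepsilon}=q^{\varepsilon(M-1)}$ to $Z_M$, and the normalization of $Y_M$ cancels this factor. The other two moves preserve $\sum\varepsilon_v$.

In an $\Omega.2$ move the two vertices share a form $\ell$. It is $b_u=b_v$ if they are not adjacent, and $c_u=c_v$ if they are. Their contribution is
\[
\bigl(q\br\ell-\br{\ell,w}+q^{-1}\br w\bigr)\bigl(q^{-1}\br\ell-\br{\ell,w+z}+q\br{w+z}\bigr).
\]
By Lemma 3 the terms in $\br{\ell,z}$ cancel, leaving
\[
\br z+(\delta-[2]\beta+\gamma+q^2+q^{-2})\br\ell=\br z .
\]

For the $\Omega.3$ move we must expand
\begin{equation}\label{prod}
\prod_{i=1}^3\bigl(q^{\eta_i}\br{\ell_i}-\br{\ell_i,m_i}+q^{-\eta_i}\br{m_i}\bigr),\qquad\eta=(1,-1,1).
\end{equation}
Abbreviate $\br{\ell_i,m_i}$ to $\Gamma_i$, put $V_i=q^{-1}U_i$, and let a prime denote the image under $\varphi$. Lemma 4 evaluates $\Gamma_1\Gamma_2\Gamma_3$. The other terms are
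\begin{align*}
\br{\ell_1}\br{\ell_2}\br{\ell_3}&=\delta T,&\br{\ell_i}\br{\ell_j}\Gamma_k&=\beta T,\\
\br{\ell_i}\br{\ell_j}\br{m_k}&=T,&\br{m_1}\br{m_2}\br{m_3}&=T',\\
\br{\ell_i}\br{m_j}\Gamma_k&=V_i,&\Gamma_i\br{m_j}\br{m_k}&=V_i',\\
\br{\ell_i}\Gamma_j\Gamma_k&=[2]V_i+\gamma T,&\br{m_i}\Gamma_j\Gamma_k&=\br{\ell_j,\ell_k'}\br{\ell_k,\ell_j'} .
\end{align*}
The coefficient of $T$ in \eqref{prod} is
\[
q\delta-(2+q^2)\beta+2q^{-1}+q^3+(2q+q^{-1})\gamma-[M-4]=q^{-1},
\]
and $T'$ has the same coefficient. The coefficient of $V_i$ is
\[
q^{\eta_i}\bigl([2]-q^{-\eta_j}-q^{-\eta_k}\bigr)-1=-q^{-\eta_j-\eta_k},
\]
and $V_i'$ has the same coefficient. The terms $\br{\ell_j,\ell_k'}\br{\ell_k,\ell_j'}$ and $\Upsilon$ are fixed by $\varphi$. So \eqref{prod} is unchanged by the move. \qed

\section{Proof of Theorem 4}

Two knots related by a mutation have diagrams with isomorphic looped interlacement graphs \cite{CL}, \cite[Section 7]{TZ}. So the first assertion follows from Theorems 1 and 3. For the second it suffices to recover the triply graded homology from the $H_N$ with $N$ large. Rasmussen \cite{R} does this over $\mathbb{Q}$, and we check that his argument works over $\F$.

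Let $D$ be a knot diagram that is a closed braid with $m$ strands and writhe $\omega$. Write $\partial=\partial_++\partial_-$, where $\partial_+$ lowers the $\theta$-degree and $\partial_-$ raises it. The reduced HOMFLYPT homology is
\[
\overline H=H(H(C_N(\mathcal{L}(D)),\partial_+),d).
\]
It is graded by the homological degree $i$, the $\theta$-degree $j$, and the integer $k$ for which the degree used so far is $k-(N+1)j+(1-N)\omega$. With these gradings it does not depend on $N$. It is finite-dimensional, because the equations $\pi\iota=a=\iota\pi$ show that every $a_v$ acts on it as 0.

\medskip

Each term of the complex, without its shift, is the module $X$ of a closed word in letters $B_1,\ldots,B_{m-1}$, the rows $O$ being marks. We claim that for every such word, $H(H(X,\partial_+),\partial_-)$ lies in $\theta$-degree $m-1$. First projections, including those of Lemma 2, are isomorphisms on $\partial_+$-homology and commute with $\partial_-$. So we may change the marks, and we may use the calculations of Section 6 that involve only first projections.

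Induct on $m$ and then on the length of the word. The forms of a subword $B_sB_s$ are those of Case 1 of the $\Omega.2$ move, and the decomposition found there replaces it by two copies of $B_s$. The forms of $B_sB_{s+1}B_s$ and $B_{s+1}B_sB_{s+1}$ are those of \eqref{three} and their images under $\varphi$. The module $X_{123}$ is the sum of a $\varphi$-invariant module and a shift of $X_1$. So, given the claim for shorter words, its truth is unaffected by a braid relation.

By the solution of the word problem in the symmetric group, braid and commutation relations transform any word into one that contains a square or contains $B_{m-1}$ at most once. A square has been dealt with. In the other case the last strand forms a curl, attached by $B_{m-1}$ or by a single mark. It contributes a tensor factor $K(0,w^{N-1})$ or $K(0,w^N)$ in a variable $w$ that occurs nowhere else. This raises the $\theta$-degree of the homology by one, and the claim follows.

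\medskip

By the claim, the spectral sequence from $H(H(X,\partial_+),\partial_-)$ to $H(X,\partial)$ collapses to a natural isomorphism. The claim also shows that $H_N^I$ is the homology in total degree $I+m-1$ of the double complex $H(C_N,\partial_+)$, with differentials $\partial_-$ and $d$. The other spectral sequence of this double complex starts at $\overline H$. Its differentials change $k$ by positive multiples of $2(N+1)$, so they vanish when $N$ is large.

A class of $\overline H$ in degrees $(i,j,k)$ then contributes a class of $H_N$ in homological degree $i+j-m+1$ and degree
\[
(k+\omega+m-1-2j)+N(m-1-\omega-2j).
\]
The homological degree and the two expressions in parentheses are the normalized gradings that appear in \cite[Theorem 1]{R}. As $\overline H$ is finite-dimensional, they can be read off from $H_N$ once $N$ is large. \qed

\end{document}
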